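\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SN}{\mathbb{S}^N}
\newcommand{\R}{\mathbb{R}}

\title[Beckner's inequality under a $Q$-curvature bound]{Sharp Beckner's Inequality on Axially Symmetric Spheres with $Q$-Curvature Bounded Above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge4$ and $\frac12\le\alpha<1$. Let $g$ be an axially symmetric metric on $\SN$ with the volume of the round sphere and with $Q_g\le (N-1)!/\alpha$. We show that the equation
$$\alpha P_gu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\SN}e^{Nu}dw_g}\Big)=0$$
has no nonconstant axially symmetric solution, and that Beckner's inequality holds on $(\SN,g)$, with coefficient $\alpha$ and no additive constant, for centered axially symmetric functions. For the round $\mathbb S^4$ this is a theorem of Li, Wei and Ye, and its recent extensions also concern the round metric. The curvature bound is optimal for every $\alpha$. The proof rests on a comparison of potentials at the median of the measure $e^{Nu}dw_g$, which does the work that Bol's inequality does in dimension two.
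\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $g_0$ be the round metric of $\SN\subset\R^{N+1}$ and $dw$ its volume, normalized to have mass one. Let $P_N$ be the Paneitz operator of order $N$, which multiplies spherical harmonics of degree $k$ by $k(k+1)\cdots(k+N-1)$. Beckner \cite{Beckner} proved that
\begin{equation*}
J_\alpha(u)=\frac\alpha2\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\ln\int_{\SN}e^{Nu}dw
\end{equation*}
is nonnegative when $\alpha=1$. The generalized Chang--Yang conjecture, which goes back to \cite{CY87,CY95}, asserts that $J_\alpha(u)\ge0$ for all $\alpha\ge\frac12$ if $e^{Nu}dw$ has center of mass zero. A stronger assertion is that for $\frac12\le\alpha<1$ all solutions of
\begin{equation}\label{round}
\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\SN}e^{Nu}dw}\Big)=0
\end{equation}
are constant. Wei and Xu \cite{WX} proved this for $\alpha$ near $1$.

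For axially symmetric functions on $\mathbb S^4$, Gui, Hu and Xie \cite{GHX4} obtained both assertions for $\alpha\ge0.517$, and Li, Wei and Ye \cite{LWY} reached $\alpha=\frac12$. Other dimensions were treated under the same symmetry in \cite{GHXn,GLWY6,GLWYa,GLWYr}. The symmetry has now been removed for all $N\ge3$: the inequality is due to Gui, Li, Wei and Ye \cite{GLWY}, and the rigidity of \eqref{round} to Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY}. These proofs use the roundness of the metric in an essential way, through Gegenbauer expansions or through identities for the moments of $e^{Nu}dw$.

On $\mathbb S^2$ the conjecture was proved by Gui and Wei \cite{GW} under axial symmetry and by Gui and Moradifam \cite{GM} in general. In that dimension roundness is not essential. Lin's uniqueness theorem for radial solutions \cite{Lin} and the symmetry theorem of \cite{GM} allow weights that satisfy only a one-sided curvature condition. Both depend on Bol's isoperimetric inequality, applied on nodal domains of a second order equation.

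In this paper we show that the theorem of \cite{LWY} also needs only an upper bound on the curvature, and that the same is true in every dimension $N\ge4$. A function on $\SN$ is called axially symmetric if it depends only on $x=\xi_{N+1}$. Consider a metric
\begin{equation}\label{metric}
g=\omega^{2/N}g_0,\qquad \omega=\omega(x)>0\ \text{smooth},\qquad\int_{\SN}\omega\,dw=1 .
\end{equation}
Its normalized volume, Paneitz operator and $Q$-curvature are
$$dw_g=\omega\,dw,\qquad P_g=\omega^{-1}P_N,\qquad Q_g=\omega^{-1}\Big((N-1)!+\frac1NP_N\ln\omega\Big).$$
Let $J_{\alpha,g}$ be the functional obtained from $J_\alpha$ on replacing $P_N$ and $dw$ by $P_g$ and $dw_g$. Its Euler--Lagrange equation is
\begin{equation}\label{eqg}
\alpha P_gu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\SN}e^{Nu}dw_g}\Big)=0 .
\end{equation}
The center of mass is the one dictated by the Kazdan--Warner identity for \eqref{eqg}. Let $X=(1-x^2)\partial_x$ be the conformal field along the axis, let $v_g$ solve $P_gv_g=(N-1)!-Q_g$, and put
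\begin{gather*}
\psi_g=-\frac1N\operatorname{div}_gX-\frac{Xv_g}{1-\alpha},\\
\mathcal L_g=\Big\{u\in H^{N/2}(\SN):\ u=u(x),\ \int_{\SN}\psi_g\,e^{Nu}dw_g=0\Big\}.
\end{gather*}
The set $\mathcal L_g$ contains every axially symmetric solution of \eqref{eqg}, in particular the constants. For the round metric, $\psi_g=x$ and we recover the usual constraint.

\begin{theorem}\label{main}
Let $N\ge4$ and $\frac12\le\alpha<1$, and let $g$ be a metric \eqref{metric} such that
\begin{equation}\label{Qbound}
Q_g\le\frac{(N-1)!}{\alpha}\quad\text{on }\SN .
\end{equation}
Then the constants are the only axially symmetric solutions of \eqref{eqg}, and the only critical points of $J_{\alpha,g}$ on $\mathcal L_g$. Moreover,
$$J_{\alpha,g}(u)\ge0\qquad\text{for all }u\in\mathcal L_g,$$
with equality only for constants.
\end{theorem}

For $N=4$ and $\alpha=\frac12$, the round metric of \cite{LWY}, which has $Q\equiv6$, can thus be replaced by any metric \eqref{metric} with $Q_g\le12$. No lower bound on $Q_g$ and no closeness to $g_0$ is assumed.

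The range of $\alpha$ cannot be enlarged, because the round $\mathbb S^4$ carries nonconstant axially symmetric solutions for $\frac15<\alpha<\frac12$ \cite{GHX4}; see \cite{GHXn} for higher dimensions. The curvature bound cannot be relaxed either.

\begin{theorem}\label{sharp}
Let $N\ge4$, $\frac12\le\alpha<1$ and $\varepsilon>0$. There is a metric \eqref{metric} with $Q_g\le(N-1)!/\alpha+\varepsilon$ for which \eqref{eqg} has a nonconstant axially symmetric solution.
\end{theorem}

We derive Theorem \ref{main} from an existence and uniqueness result for the weighted equation.

\begin{theorem}\label{weighted}
Let $N\ge4$ and $\frac12\le\alpha<1$. Let $h>0$ be smooth and axially symmetric, with $P_N\ln h\le N!\,(\frac1\alpha-1)$. Then
\begin{equation}\label{eqh}
\alpha P_Nu+(N-1)!\Big(1-\frac{he^{Nu}}{\int_{\SN}he^{Nu}dw}\Big)=0
\end{equation}
has exactly one axially symmetric solution, up to additive constants.
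\end{theorem}

The general scheme, nondegeneracy followed by continuation, is the one used in dimension two by Suzuki \cite{Suzuki} and Lin \cite{Lin}. We also use the classical variation diminishing property of log-concave kernels \cite{Karlin}. The new step replaces Bol's inequality. We cut the sphere along the parallel that divides the mass of a solution into equal halves. On each half, the attraction of the other half dominates the repulsion produced by the weight (Lemma \ref{median}). This yields an explicit positive supersolution of the linearized equation on each half, and it is here that $\alpha\ge\frac12$ enters. Even and odd dimensions are handled together, and no numerical computation is needed. A different higher order analogue of Bol's inequality, a bound for the total volume, is studied in \cite{LiWei}.

Two questions are left open. We do not know whether Theorem \ref{main} holds without symmetry, as it does for $g=g_0$ by \cite{GLWY,GHLWXY}. Our proof also does not cover $N=3$, where the kernel $\Gamma$ of Section 2 is not log-concave.

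Section 2 reduces the problem to an equation on the line. Section 3 contains the comparison at the median, the spectral gap and an a priori bound. Theorems \ref{weighted} and \ref{main} are proved in Section 4, and Theorem \ref{sharp} in Section 5. The properties of the kernel are established in the appendix.

\section{Preliminaries and some basic identities}

From now on $N\ge4$, $\lambda=1/\alpha\in(1,2]$, and all functions on $\SN$ are axially symmetric. Weak solutions of the equations below are smooth by elliptic regularity.

Equations \eqref{eqg} and \eqref{eqh} can both be written as
\begin{equation}\label{eqrho}
P_N\ln\rho=N!\big(\lambda\rho-(\lambda-1)q-1\big),\qquad\int_{\SN}\rho\,dw=1 .
\end{equation}
Here $\rho$ is the normalization of $\omega e^{Nu}$, respectively of $he^{Nu}$, and
\begin{equation}\label{defq}
q=\frac{\omega}{\lambda-1}\Big(\lambda-\frac{Q_g}{(N-1)!}\Big),\qquad\text{respectively}\qquad q=1-\frac{P_N\ln h}{N!\,(\lambda-1)} .
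\end{equation}
In both cases $\int q\,dw=1$, and our hypothesis says exactly that $q\ge0$.

Write $\xi=(\theta/\cosh y,\ \tanh y)$ with $y\in\R$ and $\theta\in\mathbb S^{N-1}$, so that $X=\partial_y$. Primes denote derivatives in $y$. For a function $\sigma$ on $\SN$, the image of $\sigma\,dw$ on the $y$-axis has density $\tilde\sigma=c_N\sigma\cosh^{-N}y$. We put $f=\tilde\rho$ and $\nu=\tilde q$. Both are probability densities on $\R$. Define
$$K(z)=\frac{1}{|\mathbb S^{N-1}|}\int_{\mathbb S^{N-1}}\ln(\cosh z-\theta_1)\,d\theta,\qquad S=K',\qquad\Gamma=K'' .$$
For example, $\Gamma(z)=2e^{-2|z|}$ when $N=4$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{kernel}
The function $K$ is even and $C^2$, and $K(z)-|z|$ is bounded. Moreover:
\begin{enumerate}
\item[(a)] $\Gamma$ is positive and log-concave, and $S$ increases from $-1$ to $1$;
\item[(b)] $S(z)\ge\tanh z$ for $z\ge0$;
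\item[(c)] $e^{2z}\Gamma(z)$ and $e^{2z}(1-S(z))$ are nondecreasing on $\R$.
\end{enumerate}
\end{lemma}

On functions of mean zero, $(N-1)!\,P_N^{-1}$ is the integral operator with kernel $-\ln(1-\xi\cdot\hat\xi)$; see \cite{Beckner} or \cite[Lemma 2.2]{GHLWXY}. In our coordinates,
$$1-\xi\cdot\hat\xi=\frac{\cosh(y-\hat y)-\theta\cdot\hat\theta}{\cosh y\,\cosh\hat y}.$$
Therefore, up to additive constants,
\begin{equation}\label{green}
K*\tilde1=\ln\cosh y,\qquad (N-1)!\,P_N^{-1}\sigma=-K*\tilde\sigma\quad\text{if }\int\sigma\,dw=0 .
\end{equation}
For such $\sigma\in L^2(\SN)$ and $\eta(y)=\int_y^\infty\tilde\sigma$, it follows that
\begin{equation}\label{energy}
(N-1)!\int_{\SN}\sigma P_N^{-1}\sigma\,dw=-\int_\R\tilde\sigma\,K*\tilde\sigma=\int_\R\eta\,\Gamma*\eta .
\end{equation}
By density, the last integral is nonnegative for every $\eta\in L^1(\R)$.

By \eqref{green}, equation \eqref{eqrho} becomes
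\begin{equation}\label{eqint}
\ln f=-N\lambda\,K*f+N(\lambda-1)\,K*\nu+\text{const},
\end{equation}
or, after differentiation,
\begin{equation}\label{eqf}
-(\ln f)'=N\big(\lambda\,S*f-(\lambda-1)\psi\big),\qquad\psi:=S*\nu .
\end{equation}
Note that $\psi'>0$ and $\psi(\pm\infty)=\pm1$. Conversely, let $f$ be a positive probability density that solves \eqref{eqf}. The right side tends to $\pm N$ at $\pm\infty$, so $f$ decays exponentially. Then \eqref{eqint} holds, $\ln\rho$ is bounded, and $\rho$ solves \eqref{eqrho}.

Multiply \eqref{eqf} by $f$ and integrate. Since $S$ is odd, we obtain the Kazdan--Warner identity
\begin{equation}\label{KW}
\int_\R\psi f=0 .
\end{equation}

\begin{lemma}\label{constraint}
In the setting of Theorem \ref{main} we have $\psi_g=\psi$. The critical points of $J_{\alpha,g}$ on $\mathcal L_g$ are exactly the axially symmetric solutions of \eqref{eqg}.
\end{lemma}

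\begin{proof}
As $u=0$ solves \eqref{eqg}, the density $\tilde\omega$ solves \eqref{eqf}. Hence
$$-\tfrac1N\operatorname{div}_gX=-\tfrac1N(\ln\tilde\omega)'=\lambda\,S*\tilde\omega-(\lambda-1)\psi .$$
By \eqref{defq}, $P_Nv_g=(N-1)!\,(\lambda-1)(q-\omega)$. So \eqref{green} gives $Xv_g/(1-\alpha)=\lambda(S*\tilde\omega-\psi)$. Subtracting, we find $\psi_g=\psi$. By \eqref{KW}, solutions belong to $\mathcal L_g$.

A constrained critical point satisfies \eqref{eqg} with the numerator $e^{Nu}$ multiplied by $1+\kappa\psi$, for some $\kappa\in\R$. Thus \eqref{eqf} holds with $S*((1+\kappa\psi)f)$ in place of $S*f$. Multiply this equation by $(1+\kappa\psi)f$, integrate, and use $\int\psi f=0$. We get
$$\kappa\int_\R\big(\psi'+N(\lambda-1)\psi^2\big)f=0,$$
so $\kappa=0$.
\end{proof}

\section{Estimates at the median}

In this section $f$ is a solution of \eqref{eqf} and $c$ is its median, so that $\int_c^\infty f=\frac12$. We write $f_+=f\mathbf 1_{(c,\infty)}$ and $f_-=f\mathbf 1_{(-\infty,c)}$.

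Let $\mathcal H$ be the Hilbert space of functions $\eta$ with $\eta(\pm\infty)=0$ and
$$\|\eta\|^2=\int_\R\frac{(\eta')^2}{f}<\infty .$$
In the variable $m=\int_{-\infty}^yf$ this is $H^1_0(0,1)$. In particular $|\eta|\le\|\eta\|\sqrt{m(1-m)}$, and $\mathcal H$ embeds compactly in $L^1(\R)$. The form
$$B(\eta,\zeta)=N\int_\R\zeta\,\Gamma*\eta=\langle T\eta,\zeta\rangle$$
therefore defines a compact, self-adjoint, nonnegative operator $T$ on $\mathcal H$. Explicitly,
\begin{equation}\label{defT}
-\big((T\eta)'/f\big)'=N\,\Gamma*\eta .
\end{equation}
Let $\mu_1\ge\mu_2\ge\cdots$ be its eigenvalues. The key estimate of the paper is the following spectral gap.

\begin{theorem}\label{gap}
We have $\lambda\mu_2<1<\lambda\mu_1$.
\end{theorem}

The proof needs two lemmas. The first uses no property of $f$ other than \eqref{KW}.

\begin{lemma}\label{median}
For all $y\ge c$ we have $\psi(y)\le2\,S*f_-(y)$.
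\end{lemma}

\begin{proof}
Fix $y\ge c$ and define $t_0$ by $S(y-t_0)=\psi(y)$. The function $2f_-$ is a probability density on $(-\infty,c)$, so the claim is clear if $t_0\ge c$. Assume that $d:=c-t_0>0$.

For $z\le y$, define $\Phi$ on $(-1,1)$ by $\Phi(S(y-t))=S(z-t)$. Then $\Phi'(S(y-t))=\Gamma(z-t)/\Gamma(y-t)$. By log-concavity this quotient is nonincreasing in $t$, so $\Phi$ is convex. Jensen's inequality with respect to $\nu(t)dt$ gives
$$\psi(z)\ge S(z-t_0)\qquad\text{for all }z\le y .$$
In particular $\psi\ge\psi(c)\ge S(d)$ on $(c,\infty)$. Put $\bar S=1-S$. Inserting these two bounds into \eqref{KW}, we obtain
\begin{equation}\label{m1}
2\int\bar S(t_0-z)f_-(z)\,dz=1+2\int S(z-t_0)f_-(z)\,dz\le1-S(d).
\end{equation}

The function $\bar S$ is the tail integral of $\Gamma$, so it is log-concave. Since $y>t_0$, the quotient $\bar S(y-z)/\bar S(t_0-z)$ is nondecreasing in $z$. For $z\le c$ it is thus at most $\bar S(y-c)/(1+S(d))$. By \eqref{m1} and Lemma \ref{kernel}(b),(c),
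$$2\,\bar S*f_-(y)\le\frac{1-S(d)}{1+S(d)}\,\bar S(y-c)\le e^{-2d}\,\bar S(y-c)\le\bar S(y-c+d)=1-\psi(y).$$
This is the assertion.
\end{proof}

Since $\lambda\le2$, the lemma gives
\begin{equation}\label{D}
D:=\lambda\,S*f_--(\lambda-1)\psi\ \ge\ (2-\lambda)\,S*f_-\ \ge\ 0\qquad\text{on }[c,\infty).
\end{equation}
Define $\eta_*=0$ on $(-\infty,c]$, and for $y>c$ let
\begin{equation}\label{etastar}
\eta_*(y)=N\lambda\int_y^\infty f\,(S*f_+)=N\lambda\iint_{c<t<y<z}S(z-t)f(z)f(t)\,dz\,dt>0 .
\end{equation}
The two expressions agree because $S$ is odd. Integrating $f'$ from $y$ to $\infty$ and using \eqref{eqf} and \eqref{D}, we find
\begin{equation}\label{bol}
f(y)=\eta_*(y)+N\int_y^\infty Df\ \ge\ \eta_*(y)\qquad(y\ge c).
\end{equation}
This is our substitute for Bol's inequality.

\begin{lemma}\label{half}
If $\zeta\in\mathcal H\setminus\{0\}$ vanishes on $(-\infty,c]$ or on $[c,\infty)$, then $\lambda B(\zeta,\zeta)<\|\zeta\|^2$.
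\end{lemma}

\begin{proof}
After reflecting both $f$ and $\nu$, we may assume that $\zeta$ vanishes on $(-\infty,c]$. The inequality in \eqref{bol} is strict near $c$, so on $(c,\infty)$
$$-(\eta_*'/f)'=N\lambda\,\Gamma*f_+>N\lambda\,\Gamma*\eta_* .$$
For $\zeta\in C^1_c(c,\infty)$, an integration by parts gives
$$\|\zeta\|^2-N\lambda\int_c^\infty\frac{\Gamma*f_+}{\eta_*}\,\zeta^2=\int_c^\infty\frac{\eta_*^2}{f}\Big[\Big(\frac{\zeta}{\eta_*}\Big)'\Big]^2\ge0 .$$
By density and Fatou's lemma, the left side is nonnegative for our $\zeta$ as well. On the other hand,
$$2\zeta(y)\zeta(t)\le\zeta(y)^2\,\frac{\eta_*(t)}{\eta_*(y)}+\zeta(t)^2\,\frac{\eta_*(y)}{\eta_*(t)}\qquad(y,t>c).$$
Therefore
\[
\lambda B(\zeta,\zeta)\le N\lambda\int_c^\infty\frac{\Gamma*\eta_*}{\eta_*}\,\zeta^2<N\lambda\int_c^\infty\frac{\Gamma*f_+}{\eta_*}\,\zeta^2\le\|\zeta\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
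By \eqref{eqf}, $f\in\mathcal H$ and
$$\|f\|^2=-\int f\,(\ln f)''=\lambda B(f,f)-N(\lambda-1)\int\psi'f<\lambda B(f,f).$$
Hence $\lambda\mu_1>1$. Since $B(|\eta|,|\eta|)\ge B(\eta,\eta)$, there is a first eigenfunction $\eta_1\ge0$. It is positive by \eqref{defT}.

Say that a continuous function $\eta$ has property (P) if $\eta(y)>0$ implies $\eta\ge0$ on $(y,\infty)$. This property is preserved by limits in $\mathcal H$. We claim that it is preserved by $T$.

This is clear if $\eta$ has one sign. Otherwise there is a point $a$ with $(t-a)\eta(t)\ge0$ for all $t$. As a function of $y$, the quotient $\Gamma(y-t)/\Gamma(y-a)$ is nondecreasing when $t>a$ and nonincreasing when $t<a$. So $\Gamma*\eta(y)/\Gamma(y-a)$ is nondecreasing. By \eqref{defT}, there is then $m_0\in[0,1]$ such that $T\eta$, as a function of $m$, is convex on $[0,m_0]$ and concave on $[m_0,1]$. As $T\eta$ vanishes at $m=0$ and $m=1$, it has property (P).

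Suppose now that $\lambda\mu_2\ge1$. Let $\Pi$ be the orthogonal projection onto the $\mu_2$-eigenspace of $T$ in $\eta_1^\perp$. The products $\chi\eta_1$, where $\chi$ is smooth and nondecreasing and $\chi'$ has compact support, span a dense subspace of $\mathcal H$. Choose one with $\Pi(\chi\eta_1)\ne0$, and add a constant to $\chi$ so that $\chi\eta_1\perp\eta_1$. The function $\chi\eta_1$ has property (P), and hence so does the eigenfunction
$$\eta=\Pi(\chi\eta_1)=\lim_{n\to\infty}\mu_2^{-n}\,T^n(\chi\eta_1).$$
Since $B(\eta,\eta_1)=0$, it takes both signs. Its positive and negative parts are therefore nonzero and are supported in complementary half-lines. One of them, say $\zeta\ge0$, vanishes on one side of $c$. Pairing $T\eta=\mu_2\eta$ with $\zeta$ and using $\Gamma>0$, we get
$$\|\zeta\|^2\le\mu_2^{-1}B(\zeta,\zeta)\le\lambda B(\zeta,\zeta).$$
This contradicts Lemma \ref{half}.
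\end{proof}

Inequality \eqref{bol} also gives an a priori bound, which includes the endpoint $\lambda=2$.

\begin{lemma}\label{decay}
There is a constant $C$, depending only on $N$, such that $f(y)\le Ce^{-|y-c|}$ on $\R$.
\end{lemma}

\begin{proof}
Translate $f$ and $\nu$ so that $c=0$. All constants below depend only on $N$. By \eqref{eqf}, $|(\ln f)'|\le3N$, so $f\le C$ and $f(0)\le C\int_0^1f$.

Integrating \eqref{bol} over $(0,\infty)$ gives
$$N\lambda\iint_{0<t<z}(z-t)S(z-t)f(z)f(t)\,dz\,dt\le\frac12 .$$
Since $dS(d)\ge d-1$ for $d\ge0$, there is $b>0$ with $\int|z-b|f_+\le C$. In the same way there is $b'>0$ with $\int|t+b'|f_-\le C$. By reflection we may assume that $b\ge b'$. Fix $R=R(N)\ge1$ such that
\begin{equation}\label{R}
S(R)\ge\frac89,\qquad\int_{|z-b|<R}f_+\ge\frac9{20},\qquad\int_{|t+b'|<R}f_-\ge\frac9{20}.
\end{equation}

We claim that $b\le C$. We may suppose that $b\ge2R+1$. For $0<y<b-2R$, it follows from \eqref{etastar}, \eqref{bol} and \eqref{R} that $f(y)\ge\frac25N\lambda\int_0^yf$. Thus $\int_0^yf$ grows at least at the exponential rate $\frac25N\lambda$ on this interval, while it stays below $\frac12$. Hence
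\begin{equation}\label{upper}
f(0)\le C\int_0^1f\le Ce^{-2N\lambda b/5}.
\end{equation}

For a lower bound, take $y=0$ in \eqref{bol} and use \eqref{KW}:
$$f(0)=N\iint_{t<0<z}\big[\lambda S(z-t)-(\lambda-1)(\psi(z)-\psi(t))\big]f(z)f(t)\,dz\,dt .$$
Put $d=z-t$. Since $\Gamma$ is even and nonincreasing on $(0,\infty)$, we have $\psi(z)-\psi(t)\le2S(d/2)$. So the bracket is at least
$$(2-\lambda)S(d)+2(\lambda-1)\big(S(d)-S(d/2)\big)\ge0 .$$
If $|z-b|<R$ and $|t+b'|<R$, then $2\le d\le2b+2R$, and Lemma \ref{kernel}(c) gives
$$S(d)-S(d/2)\ge\Gamma(\tfrac d2+1)\ge\Gamma(0)e^{-d-2}\ge C^{-1}e^{-2b}.$$
With \eqref{R}, this shows that
\begin{equation}\label{lower}
f(0)\ge C^{-1}\big[(2-\lambda)+(\lambda-1)e^{-2b}\big].
\end{equation}
If $\lambda\le\frac32$, then \eqref{upper} and the first term in \eqref{lower} bound $b$. If $\lambda\ge\frac32$, then $\frac25N\lambda\ge\frac{12}5>2$, and the second term does so. The claim is proved.

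It follows that $\int|y|f\le C$, so that $S*f(y)\ge\frac34$ for $y\ge C$. For these $y$, equation \eqref{eqf} gives $(\ln f)'\le-N(1-\lambda/4)\le-2$. The region $y\le-C$ is treated in the same way.
\end{proof}

\section{Proofs of Theorems \ref{weighted} and \ref{main}}

Let $\mathcal X$ be the space of continuous axially symmetric functions of mean zero on $\SN$. With $v=N(u-\int u\,dw)$, equation \eqref{eqh} reads
\begin{equation}\label{fixed}
v=\mathcal K_{\lambda,h}(v):=N!\,\lambda\,P_N^{-1}(\rho-1),\qquad\rho=\frac{he^v}{\int he^v\,dw}.
\end{equation}
The map $\mathcal K_{\lambda,h}$ is smooth and compact on $\mathcal X$. Its derivative at a solution sends $\dot v$ to $N!\,\lambda P_N^{-1}(\rho\phi)$, where $\phi=\dot v-\int\rho\dot v\,dw$. Put $\eta=\int_y^\infty f\phi$. Then $\phi=-\eta'/f$, and by \eqref{green}
$$\big(N!\,\lambda P_N^{-1}(\rho\phi)\big)'=N\lambda\,\Gamma*\eta .$$
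In view of \eqref{defT}, the nonzero eigenvalues of the derivative are the numbers $\lambda\mu_j$.

\begin{proof}[Proof of Theorem \ref{weighted}]
Deform $h$ to $1$ through the weights $h^t$, $0\le t\le1$. This replaces $q$ by $tq+1-t\ge0$. Then, with $h=1$, lower $\lambda$ to a number $\lambda_0>1$ close to $1$.

Along this compact path, $\psi(y)\to\pm1$ uniformly as $y\to\pm\infty$. By \eqref{KW} and Lemma \ref{decay}, the medians of all solutions are bounded. Hence $\int|y|f$ is bounded, and so is
\begin{equation}\label{vformula}
v=N\lambda(\ln\cosh y-K*f)+\text{const}.
\end{equation}
The set of all solutions of \eqref{fixed} along the path is therefore compact.

By Theorem \ref{gap}, no $\lambda\mu_j$ equals $1$, so $I-D\mathcal K_{\lambda,h}$ is invertible at every solution. By the implicit function theorem, the number of solutions is finite and constant along the path. At the end of the path the equation is \eqref{round} with $\alpha<1$ close to $1$. By \cite{WX} (see also \cite[Theorem 1.1]{GHLWXY}), it has only constant solutions. So this number is one.
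\end{proof}

The proof also shows that, for fixed $q$, the unique solution $\rho_\lambda$ of \eqref{eqrho} depends continuously on $\lambda\in(1,2]$ in the uniform norm. We write $f_\lambda=\tilde\rho_\lambda$.

\begin{proof}[Proof of Theorem \ref{main}]
Define $q\ge0$ by the first formula in \eqref{defq}, and then $h$ by the second. By Theorem \ref{weighted}, $\rho=\omega$ is the only solution of \eqref{eqrho}. Together with Lemma \ref{constraint}, this proves the assertions on solutions and on critical points.

To prove the inequality, we keep $q$ fixed. Let $\mathcal A$ be the set of probability densities $f$ on $\R$ with finite entropy, finite first moment and $\int\psi f=0$. We claim that $f_\lambda$ minimizes
$$F_\lambda(f)=\int f\ln f+\frac{N\lambda}2\int f\,K*f-N(\lambda-1)\int f\,K*\nu$$
on $\mathcal A$.

Assume first that $\lambda<2$. For $f\in\mathcal A$ let $r(y)=\int_y^\infty f$ if $y>0$, and $r(y)=\int_{-\infty}^yf$ if $y<0$. Then
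$$\int|y|f=\int r,\qquad\frac12\iint|y-z|f(y)f(z)\,dy\,dz=\int r(1-r).$$
The functions $K(y)-|y|$ and $K*\nu(y)-|y|$ are bounded and continuous. Hence
\begin{equation}\label{split}
F_\lambda(f)=\int f\ln f+N\int r(1-\lambda r)+E(f),
\end{equation}
where $E$ is bounded and is continuous under weak convergence of probability measures.

For large $|y|$, the constraint gives $r(y)\le1/(1+|\psi(y)|)$. Since $\lambda<2$, there are $\delta>0$ and a bounded interval, both independent of $f$, such that $1-\lambda r\ge\delta$ outside this interval. Also $\int f\ln f\ge-\delta\int|y|f-C_\delta$. Thus $F_\lambda$ is bounded below, and a minimizing sequence has bounded entropy and bounded first moment. A subsequence converges weakly in $L^1$ to some $f\in\mathcal A$. The entropy is lower semicontinuous along this subsequence, and so is the second term in \eqref{split}, by Fatou's lemma. Therefore $f$ is a minimizer.

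Let $U=N\lambda K*f-N(\lambda-1)K*\nu=N|y|+O(1)$. By \eqref{energy}, the quadratic term of $F_\lambda$ is concave on $\mathcal A$, so it lies below its tangent at $f$. It follows that $f$ also minimizes $\hat f\mapsto\int\hat f(\ln\hat f+U)$ on $\mathcal A$. Since $\psi$ takes both signs, there are constants $\kappa,\kappa_0$ such that $e^{-U+\kappa\psi+\kappa_0}\in\mathcal A$. By Jensen's inequality this density is the only minimizer of the last functional. Hence
$$\ln f=-U+\kappa\psi+\kappa_0 .$$
Differentiate, multiply by $f$ and integrate. This gives $\kappa\int\psi'f=0$, so $\kappa=0$. Thus $f$ solves \eqref{eqf}, and $f=f_\lambda$. This proves the claim for $\lambda<2$. As $\mathcal A$ does not depend on $\lambda$, the case $\lambda=2$ follows by letting $\lambda\uparrow2$.

Now take $\lambda=1/\alpha$, so that $f_\lambda=\tilde\omega$. Let $u\in\mathcal L_g$, and put
$$Z=\int e^{Nu}dw_g,\qquad\rho=\omega e^{Nu}/Z,\qquad\sigma=\rho-\omega .$$
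Then $\rho\in L^2(\SN)$ and $\tilde\rho\in\mathcal A$. By \eqref{energy} and equation \eqref{eqint} for $\tilde\omega$, the inequality $F_\lambda(\tilde\rho)\ge F_\lambda(\tilde\omega)$ says that
$$\int\rho\ln\frac\rho\omega\,dw\ge\frac{N!\,\lambda}2\int\sigma P_N^{-1}\sigma\,dw .$$
The left side equals $N\int u\rho\,dw-\ln Z$. Completing the square, we conclude that
\begin{align*}
\ln Z-N\int u\,dw_g&\le N\int u\sigma\,dw-\frac{N!\,\lambda}2\int\sigma P_N^{-1}\sigma\,dw\\
&\le\frac{N\alpha}{2(N-1)!}\int uP_gu\,dw_g .
\end{align*}
This is $J_{\alpha,g}(u)\ge0$. If equality holds, then $u$ is a critical point of $J_{\alpha,g}$ on $\mathcal L_g$, and hence a constant.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The examples are obtained by smoothing metrics of constant $Q$-curvature with conical points at the two poles. Such metrics are studied in \cite{LLWY}; we construct directly what we need. For $\tau>1$ and $0\le\delta\le1$ let
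$$h_{\tau,\delta}=(1-x^2+\delta x^2)^{N(\tau-1)/2}.$$
These weights depend continuously on $(\tau,\delta)$ in the uniform norm. We consider the equation
\begin{equation}\label{model}
v=\mathcal K_{\tau,h_{\tau,\delta}}(v).
\end{equation}

For $|a|<1$ we have $P_N\ln(1-ax)=(N-1)!\,(1-q_a)$, where $q_a=(1-a^2)^{N/2}(1-ax)^{-N}$. So for $\delta>0$, equation \eqref{model} is \eqref{eqrho} with $\tau$ in place of $\lambda$ and with $q=\frac12(q_a+q_{-a})$, $a=\sqrt{1-\delta}$. Each solution $\rho$ then defines a smooth metric $g=\rho^{2/N}g_0$ with
\begin{equation}\label{Qmodel}
Q_g=(N-1)!\,\big(\tau-(\tau-1)q/\rho\big)<\tau\,(N-1)!\,.
\end{equation}

For $\delta=0$, equation \eqref{model} becomes $-(\ln f)'=N\tau\,S*f$. Differentiating, we find $Tf=f/\tau$. A positive eigenfunction cannot be orthogonal to $\eta_1$, so
\begin{equation}\label{mu1}
\mu_1=1/\tau\qquad\text{when }\delta=0 .
\end{equation}

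Take first $\tau=\lambda$ and $\delta>0$. The solution given by Theorem \ref{weighted} is even in $x$, by uniqueness, so its median is $0$. By Lemma \ref{decay} and \eqref{vformula}, it stays bounded in $\mathcal X$ as $\delta\to0$. A subsequence therefore converges to an even solution $v_0$ of \eqref{model} with $(\tau,\delta)=(\lambda,0)$.

For this solution, \eqref{eqf} and \eqref{D} hold with $\psi=0$. So Lemma \ref{half} and the proof that $\lambda\mu_2<1$ apply without change. By \eqref{mu1}, the kernel of the linearization at $v_0$ is one-dimensional, and it corresponds to the odd function $\phi=-f'/f$. We may thus apply the implicit function theorem in the space of even functions. It gives a continuous family of solutions $\rho_{\tau,\delta}$ of \eqref{model}, for $|\tau-\lambda|\le\varepsilon_0$ and small $\delta\ge0$. We may assume that $\varepsilon_0\,(N-1)!\le\varepsilon$.

The numbers $\mu_j$ are the min-max values of
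$$\frac{N!\int\rho\phi\,P_N^{-1}(\rho\phi)\,dw}{\int\rho\phi^2\,dw}\qquad\text{on}\quad\Big\{\int\rho\phi\,dw=0\Big\}.$$
Taking $\sqrt\rho\,\phi$ as the variable, we see that they depend continuously on $\rho$ in the uniform norm. After shrinking $\varepsilon_0$ and the range of $\delta$, we have $\lambda\mu_2<1$ on the whole family. By \eqref{mu1} we can then fix $\delta>0$ so small that
$$\lambda\mu_1>1\quad\text{at }\tau=\lambda-\varepsilon_0,\qquad\lambda\mu_1<1\quad\text{at }\tau=\lambda+\varepsilon_0 .$$

Let $\omega_\tau=\rho_{\tau,\delta}$ and $g_\tau=\omega_\tau^{2/N}g_0$. By \eqref{Qmodel}, all these metrics satisfy the required curvature bound. For $g=g_\tau$ and our fixed $\alpha$, equation \eqref{eqg} is
$$v-N!\,\lambda\,P_N^{-1}\Big(\frac{\omega_\tau e^v}{\int\omega_\tau e^v\,dw}-\omega_\tau\Big)=0,\qquad v\in\mathcal X .$$
Its linearization at $v=0$ has the eigenvalues $1-\lambda\mu_j$. So the Leray--Schauder index of $v=0$ is $-1$ at $\tau=\lambda-\varepsilon_0$ and $+1$ at $\tau=\lambda+\varepsilon_0$. By homotopy invariance of the degree, there is a solution $v\ne0$ for some $\tau\in[\lambda-\varepsilon_0,\lambda+\varepsilon_0]$. \qed

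\appendix
\section{Proof of Lemma \ref{kernel}}\label{app}

Let $n=N-2\ge2$, and let $\langle\cdot\rangle$ denote the average over $\vartheta\in(0,\pi)$ with weight $\sin^n\vartheta$. Then $K(z)=\langle\ln(\cosh z-\cos\vartheta)\rangle$ is even and continuous, and $K(z)-|z|$ is bounded.

For $z>0$ the function $\ln(\cosh z-\cos\vartheta)$ is harmonic in $(z,\vartheta)$. We integrate by parts in $\vartheta$ and then symmetrize under $\vartheta\mapsto\pi-\vartheta$. This gives
\begin{equation}\label{A1}
\Gamma(z)=n\Big\langle\frac{\cos\vartheta}{\cosh z-\cos\vartheta}\Big\rangle=n\Big\langle\frac{\cos^2\vartheta}{\cosh^2z-\cos^2\vartheta}\Big\rangle=n\sum_{j\ge1}\frac{\langle\cos^{2j}\vartheta\rangle}{\cosh^{2j}z}.
\end{equation}
Thus $\Gamma>0$, and $p:=-\Gamma'/\Gamma$ is positive on $(0,\infty)$ and tends to $2$ at infinity. The first formula in \eqref{A1} can also be written as
\begin{equation}\label{A2}
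S=\Big(1+\frac\Gamma n\Big)\tanh z .
\end{equation}
This proves (b) and shows that $S(\infty)=1$.

Differentiating \eqref{A2} gives $\Gamma'\sinh z\cosh z=(n\cosh^2z-1)\Gamma-n$. A second differentiation gives
$$\Gamma''=(n-2)\,\Gamma'\coth z+2n\Gamma .$$
Hence $p'=p^2+(n-2)\,p\coth z-2n$, and
$$p''=\big(2p+(n-2)\coth z\big)\,p'-\frac{(n-2)\,p}{\sinh^2z}.$$
So $p''<0$ wherever $p'<0$. If $p'(z_0)<0$ for some $z_0>0$, then $p'\le p'(z_0)$ on $[z_0,\infty)$, which contradicts $p>0$. Therefore $p$ is nondecreasing and $0<p\le2$.

In particular $\Gamma(0+)$ is finite, and $S(0+)=0$ by \eqref{A2}. So $K\in C^2(\R)$. The even function $\ln\Gamma$ is concave and decreasing on $[0,\infty)$, and hence concave on $\R$. This proves (a). Finally, $p\le2$ shows that $e^{2z}\Gamma(z)$ is nondecreasing. The same is then true of
$$e^{2z}(1-S(z))=\int_0^\infty e^{2z}\,\Gamma(z+t)\,dt,$$
which proves (c). \qed

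\end{document}
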